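\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[Optimal genus bounds for curves $A^{\circ d}(x)-U(y)=0$]{Optimal genus bounds for algebraic curves $A^{\circ d}(x)-U(y)=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $U$ be complex rational functions of degrees $n\geq 2$ and $m$, and let $g_d$ be the least genus of a component of the curve $A^{\circ d}(x)-U(y)=0$. Pakovich described the pairs for which the sequence $g_d$ is bounded. We show that all other pairs satisfy $g_d\geq \eps n^{d-3}/m-2$, where $\eps>0$ is an absolute constant. Up to the value of $\eps$, this is sharp in $n$, $d$, and $m$ simultaneously. For non-special $A$, we also derive Pakovich's conclusion from a single component of low genus, whatever the degree of $U$, provided that $d\geq\log_2 n+O(1)$ after common factors $A$ have been cancelled. This threshold is sharp up to the additive constant.
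\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex rational function of degree $n\geq 2$. Let $U$ be a rational function or, more generally, a holomorphic map $R\to\C\P^1$ from a compact Riemann surface, of degree $m\geq 1$. Denote by $g_d$ the least geometric genus of an irreducible component of the curve
\begin{equation}\label{curve}
A^{\circ d}(x)-U(y)=0.
\end{equation}
This paper answers the following question.

\begin{problem}\label{prob}
How fast must the sequence $g_d$ grow if it is unbounded? In particular, how large must $d$ be for the single inequality $g_d\leq 1$ to imply that the sequence is bounded?
\end{problem}

The question comes from arithmetic dynamics. If an orbit of $A$ over a number field $k$ contains infinitely many points of $U(\P^1(k))$, then all the $g_d$ are at most one by the Faltings theorem. This led Cahn, Jones, and Spear \cite{cjs} to classify the pairs with bounded $g_d$ for $U=z^m$, and Pakovich \cite{pak} to classify them in general.

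To state Pakovich's theorem, call $A$ {\it special} if it is a Latt\`es map or is conjugate to $z^{\pm n}$ or $\pm T_n$, where $T_n$ is the Chebyshev polynomial. Call $U$ a {\it left factor} of $F$ if $F=U\circ V$ for some holomorphic map $V$. To a non-special $A$ there is attached a rational Galois covering $X_A$, whose definition is recalled in Subsection \ref{inv}. It has degree one unless $A$ is a generalized Latt\`es map. By \cite[Theorems 1.2 and 3.4]{pak}, the sequence $g_d$ is bounded if and only if $U$ is a left factor of $A^{\circ l}\circ X_A$ for some $l$. The hypothesis involves infinitely many curves, and no estimate is given for $l$ or for an unbounded $g_d$.

Several quantitative results are known. For $U=z^m$, an unbounded sequence $g_d$ grows like $n^d$, with a constant depending on $A$ and $m$ \cite[Section 2]{cjs}. The independent work of Hyde and Zieve on iterated fiber products \cite[Chapter 5]{hyde} gives bounds that are uniform in $A$. They come from counting coverings with prescribed branch points, and are of factorial size in $m$. For left factors of iterates, $l$ is bounded by a function of $n$ and $m$ \cite{inv}. The general genus bounds of \cite[Theorem 3.1]{pak}, \cite{tame}, \cite{low} require either irreducibility of the curve or an additional hypothesis, such as tameness, on one of the functions.

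Our main result solves Problem \ref{prob} with no hypothesis on $A$ or $U$.

\begin{theorem}\label{t1}
There is an absolute constant $\eps>0$ such that for any $A$ and $U$ either $g_d\leq 1$ for all $d\geq 1$, or
\begin{equation}\label{main}
g_d\geq \eps\,\frac{n^{d-3}}{m}-2\qquad\text{for all } d\geq 1.
\end{equation}
In particular, the first alternative holds as soon as $g_d\leq 1$ for one $d$ with $n^{d-3}\geq 4m/\eps$.
\end{theorem}

The bound is optimal up to the value of $\eps$. For every odd square $n\geq 9$ and every $m=2n^k$, we construct a pair for which $g_d$ is unbounded and $g_d<2n^{d-3}/m$ for all $d\geq k+3$. As an illustration, if $n\geq 4m/\eps$, then the curve with $d=4$ decides whether $g_d$ is bounded, while the curve with $d=3$ need not, even for $U=z^2$.

For non-special $A$, the dependence on $U$ can be removed once an obvious cancellation has been made. Call a component $E$ of \eqref{curve} {\it reduced} if the function $A^{\circ(d-1)}(x)$ on $E$ is not a function of $y$. If $E$ is not reduced, then $U=A\circ U_1$ and $E$ is a component of $A^{\circ(d-1)}(x)=U_1(y)$ for some $U_1$.

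\begin{theorem}\label{t2}
There is an absolute integer $C$ such that the following holds for every non-special $A$ and every $U$.
\begin{enumerate}
\item Let $s=\lceil\log_2 n\rceil+C$, and let $E$ be a reduced component of \eqref{curve} with $d\geq s$. Then either $g(E)>n^{d-s}$, or $g(E)=0$ and $U$ is a left factor of $A^{\circ s}\circ X_A$.
\item If $g_d$ is bounded, then $U$ is a left factor of $A^{\circ l}\circ X_A$ for $l=\lceil\log_2 m\rceil+C$.
\end{enumerate}
\end{theorem}

Both $s$ and $l$ are optimal up to the value of $C$. The first part may be compared with the theorem of Zieve and M\"uller \cite{zm} that decompositions of iterates of a non-special polynomial come from an iterate of order at most $\log_2(n+2)$. It is also related to the results of \cite{tame} on functions for which $A(x)=A(y)$ has no non-diagonal component of genus at most one. Our constants $\eps$ and $C$ are effective, but we do not determine their best values.

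On the arithmetic side, we obtain bounds for return times that do not depend on the number field or on the starting point.

\begin{corollary}\label{cor}
Let $A$ and $U$ be rational functions over a number field $k$.
\begin{enumerate}
\item If $g_d$ is unbounded and $n^{d_0-3}\geq 4m/\eps$, then there are only finitely many $z\in\P^1(k)$ such that $A^{\circ d}(z)\in U(\P^1(k))$ for some $d\geq d_0$.
\item If $A$ is not a generalized Latt\`es map and $d_0=\lceil\log_2m\rceil+C$, then either the same conclusion holds, or $A^{\circ d}(z)\in U(\P^1(k))$ for all $z\in\P^1(k)$ and all $d\geq d_0$.
\end{enumerate}
\end{corollary}

Section 2 collects facts about orbifolds and introduces a subadditive invariant $\lambda$, which measures the growth of the genus along a tower of components. In Section 3, we control the ramification of reducible fiber products by an isoperimetric inequality, show that the values of $\lambda$ have a gap above zero, and deduce both theorems. The exponent $3$ arises because $(\Z/2)^3$ acts faithfully on a curve of genus one and $(\Z/2)^4$ does not. Section 4 contains the proof of Corollary \ref{cor} and the examples.

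\section{Orbifolds and fiber products}

\subsection{Orbifolds}
We identify a compact Riemann surface $S$ with its function field. An {\it orbifold} $\cO$ on $S$ is given by a function $\nu:S\to\Z_{\geq 1}$ equal to one outside a finite set of {\it singular points}. Its Euler characteristic is $\chi(\cO)=\chi(S)-\sum_z(1-1/\nu(z))$. If $\chi(\cO)\geq 0$, there are at most four singular points, and otherwise $\chi(\cO)\leq -1/42$. We write $\cO\preceq\cO'$ if $\nu$ divides $\nu'$ everywhere. The pullback $P^*\cO$ by a holomorphic map $P$ takes at $z$ the value $\nu(P(z))/\gcd(\nu(P(z)),\deg_zP)$.

For a finite extension $M/L$ with Galois closure $\widetilde M$, the ramification indices of $\widetilde M/L$ define an orbifold $\cO(M/L)$, and
\begin{equation}\label{gal}
2-2g(\widetilde M)=[\widetilde M:L]\,\chi(\cO(M/L)).
\end{equation}
We consider only orbifolds of this form, that is, good orbifolds. By Abhyankar's lemma, composita of Galois extensions correspond to least common multiples of orbifolds, and base changes to pullbacks.

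If $\chi(\cO)>0$, there is a unique Galois extension with orbifold $\cO$. It is given by a rational function $\theta_{\cO}$, and it contains exactly those extensions whose orbifold is $\preceq\cO$ \cite[Theorem 2.4]{pak}. In particular, a strictly smaller orbifold has a covering of at most half the degree. Recall also that a finite group of M\"obius transformations is cyclic, dihedral, or one of $A_4,S_4,A_5$. If its elements have order at most $t$, then its order is at most $\max(60,2t)$.

\subsection{Fiber products as composita}
Let $\Omega$ be an algebraic closure of $\C(x_0)$. Choose $x_j\in\Omega$, $j\in\Z$, with $A(x_{j+1})=x_j$, and put
$$K_j=\C(x_j),\qquad K_\infty=\bigcup_jK_j,\qquad \cH=\Gal(\Omega/K_\infty).$$
The $\C$-automorphism $x_j\mapsto x_{j+1}$ of $K_\infty$ extends to an automorphism $T$ of $\Omega$, which normalizes $\cH$.

Call a subfield $L\subset\Omega$ {\it admissible} if it is a finite extension of some $K_j$. Intersections and composita of two admissible fields are admissible. Put
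$$\delta(L)=n^j[L:K_j],\qquad \kappa(L)=\frac{2g(L)-2}{\delta(L)}.$$
These numbers do not depend on $j$, and $\delta(TL)=n\delta(L)$.

A {\it copy of $U$} is the image $L$ of a $\C$-embedding of the function field of $R$ into $\Omega$ that sends $U$ to $x_0$. Thus $\delta(L)=m$. The function fields of the components of \eqref{curve} are the fields $LK_d$, where $L$ runs over the copies of $U$ and $x=x_d$. A component is reduced if and only if $x_1\notin L$.

Let $G$ be the group of a finite Galois extension of an admissible field $L$. For each point $v$ of $L$, choose an inertia group $I_v\subset G$. For a class function $\psi$ on $G$ with $\psi(1)=0$, set
$$\langle\psi\rangle=\sum_v\frac1{|I_v|}\sum_{\gamma\in I_v}\psi(\gamma).$$
If $M$ is the fixed field of $H\subset G$, let $\pi_M(\gamma)$ be the proportion of points of $G/H$ fixed by $\gamma$. The points of $M$ over $v$ correspond to the orbits of $I_v$ on $G/H$. Hence Burnside's lemma and the Riemann--Hurwitz formula give
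\begin{equation}\label{rh}
\langle 1-\pi_M\rangle=\delta(L)\big(\kappa(M)-\kappa(L)\big).
\end{equation}

\begin{lemma}\label{kappa}
Let $M$ and $M'$ be finite extensions of an admissible field $L$.
\begin{enumerate}
\item[(a)] We have $\kappa(L)\leq\kappa(M)$ and $\kappa(MM')-\kappa(M')\leq\kappa(M)-\kappa(L)$.
\item[(b)] If $M/L$ is Galois and $\kappa(M)<1/(42\,\delta(L))$, then $g(M)\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $1-\pi_M(\gamma)$ is the probability that a random conjugate of $\gamma$ acts non-trivially on $M$. Therefore $1-\pi_{MM'}\leq(1-\pi_M)+(1-\pi_{M'})$, and (a) follows from \eqref{rh}. Part (b) follows from \eqref{gal}.
\end{proof}

For admissible $L$, part (a) shows that $\kappa(LK_d)$ is non-decreasing in $d$, while $\kappa(LK_d)-\kappa(K_d)=\kappa(LK_d)+2n^{-d}$ is non-negative and non-increasing. So the limit $\lambda(L)=\lim_{d\to\infty}\kappa(LK_d)\geq 0$ exists, and
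\begin{equation}\label{sand}
\kappa(L)\leq\kappa(LK_d)\leq\lambda(L)\leq\kappa(LK_d)+2n^{-d},\qquad d\in\Z.
\end{equation}

\begin{lemma}\label{lambda}
Let $L$ and $M$ be admissible.
\begin{enumerate}
\item[(a)] $\lambda(L)=0$ if and only if $g(LK_d)\leq 1$ for all $d$.
\item[(b)] $\lambda(T^{-1}L)=n\lambda(L)$, and $\lambda(hL)=\lambda(L)$ for $h\in\cH$.
\item[(c)] If $L\subset MK_\infty$, then $\lambda(L)\leq\lambda(M)$.
\item[(d)] $\lambda(LM)\leq\lambda(L)+\lambda(M)$.
\item[(e)] If $L\subset M$, then $\lambda(M)-\lambda(L)\leq\kappa(M)-\kappa(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate. In (c), we have $L\subset MK_d$ for large $d$. For (d), apply Lemma \ref{kappa}(a) to the extensions $LK_d$, $MK_d$ of $K_d$. For (e), apply it to the extensions $M$, $LK_d$ of $L$.
\end{proof}

\subsection{Invariant orbifolds}\label{inv}
In this subsection $A$ is non-special. By definition, $X_A=\theta_{\cO_0^A}$, where $\cO_0^A$ is the largest orbifold on the sphere with $A^*\cO=\cO$ \cite[Theorems 2.13 and 3.4]{pak}. We need a wider class of orbifolds, and call $\cO$ {\it invariant} if $A^*\cO\preceq\cO$.

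\begin{lemma}\label{rot}
Let $A\circ P=P\circ B$, where $P$ and $B$ are non-constant rational functions. Let $\tau_0,\tau_1,\tau_2$ be M\"obius transformations of finite order with $B\circ\tau_i=\tau_{i-1}\circ B$ for $i=1,2$. Then $\tau_1$ has order at most $n$.
\end{lemma}

\begin{proof}
Suppose not. Then $\tau_2$ also has order greater than $n=\deg B$, and $\tau_0$ is not the identity. The $B$-preimage of a fixed point of $\tau_{i-1}$ is a $\tau_i$-invariant set of at most $n$ points, so it consists of fixed points of $\tau_i$. Hence $B$ is totally ramified at both fixed points of $\tau_i$ and maps them onto those of $\tau_{i-1}$. The fixed points of $\tau_1$ are thus both the critical points and the critical values of $B$, so $B$ is conjugate to $z^{\pm n}$. A finite quotient of a power map is conjugate to a power map or to $\pm T_n$ \cite[Lemma 3.8]{mil}. Thus $A$ is special, a contradiction.
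\end{proof}

\begin{lemma}\label{maxorb}
Every invariant orbifold satisfies $\chi(\cO)>0$ and $\deg\theta_{\cO}\leq n^6$. There is a largest invariant orbifold $\cQ$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.1]{pak}, invariance gives $\chi(\cO)\leq n\chi(\cO)$, with equality only if $A$ is a covering self-map of $\cO$, that is, a Latt\`es map. So $\chi(\cO)>0$. By \cite[Proposition 2.3]{pak}, there are a rational function $B$ and an endomorphism $\varphi$ of the deck group $\Gamma$ of $\theta_{\cO}$ with
$$A\circ\theta_{\cO}=\theta_{\cO}\circ B,\qquad B\circ\sigma=\varphi(\sigma)\circ B\quad(\sigma\in\Gamma).$$
The kernel of $\varphi$ has order at most $n$, and so does each $\varphi(\sigma)$, by Lemma \ref{rot}. Thus $|\Gamma|\leq\max(60,2n^2)\leq n^6$. Invariant orbifolds are closed under least common multiples, so one with $\deg\theta_{\cO}$ maximal is the largest.
\end{proof}

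The orbifolds $\cQ_i=(A^{\circ i})^*\cQ$ decrease and dominate $\cO_0^A$. Let $b\geq 0$ be the first index with $\cQ_{b+1}=\cQ_b$. Then $\cQ_i=\cO_0^A$ for $i\geq b$. Let $F_j$ and $F_j^0$ be the Galois extensions of $K_j$ with orbifolds $\cQ$ and $\cO_0^A$ in the coordinate $x_j$. Both form increasing sequences of fields of genus zero, so $\lambda(F_j)=0$. Since $F_jK_{j+i}/K_{j+i}$ has orbifold $\cQ_i$, we have
\begin{equation}\label{F}
[F_jK_{j+i}:K_{j+i}]\geq 2^{b-i}\quad(i\geq 0),\qquad F_j\subset F^0_{j+b},\qquad \delta(F_j)\leq n^{j+6}.
\end{equation}
If a copy of $U$ lies in $F_l^0$, $l\geq 0$, then $U$ is a left factor of $A^{\circ l}\circ X_A$.

\section{Genera of components of the curves $A^{\circ d}(x)-U(y)=0$}

\subsection{Ramification of reducible fiber products}
For a finite extension $M/X$, let $\fix(M/X)$ be the largest number of sheets fixed by a non-identity element of a local monodromy group, or zero if $M/X$ is unramified. Clearly $\fix(M/X)<[M:X]$. For $X'\supset X$, the local monodromies of $MX'/X'$ are restrictions of powers of those of $M/X$ to invariant sets of sheets. Hence $\fix(MX'/X')\leq\fix(M/X)$.

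The next proposition replaces \cite[Theorem 3.1]{pak} when the fiber product is reducible. The averaging in its proof follows the isoperimetric argument of Coulhon and Saloff-Coste \cite{csc}.

\begin{proposition}\label{key}
Let $X$ and $Y$ be admissible, with $g(X)\leq 1$ and
$$\kappa(XY)-\kappa(X)\leq 2^{-8}/\delta(Y).$$
Then $\fix(XY/X)<2^{12}$, and the number of branch points of $XY/X$ is at most $2^{13}\delta(X)(\kappa(XY)-\kappa(X))$.
\end{proposition}

\begin{proof}
The first assertion implies the second. Indeed, it shows that a non-trivial local monodromy moves a proportion at least $2^{-12}$ of the sheets, so that each branch point contributes at least $2^{-13}$ to the left side of \eqref{rh} for $XY/X$.

Put $\alpha=[XY:X]$, $\beta=[XY:Y]$, and $L=X\cap Y$. We may assume that $\alpha\geq 2^{12}$. Let $G$ be the group of a finite Galois extension of $L$ containing $XY$, and let $H,J$ be the subgroups fixing $X,Y$. Consider the bipartite graph with vertex classes $\cX=G/H$, $\cY=G/J$ and edges $\{gH,gJ\}$, $g\in G$. It is connected, since $H$ and $J$ generate $G$. Its edge set is the transitive $G$-set $G/(H\cap J)$. Vertices of $\cX$ have degree $\alpha$, and vertices of $\cY$ have degree $\beta$.

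For $\gamma\in G$, colour each vertex according to whether $\gamma$ fixes it. Let $e_1(\gamma)$ count the edges of which only the end in $\cX$ is fixed, and $e_2(\gamma)$ those of which only the end in $\cY$ is fixed. We claim that if $\gamma$ acts non-trivially on $\cY$, then
\begin{equation}\label{iso}
\pi_X(\gamma)\leq\frac{2e_1}{\beta}+\frac{24(e_1+e_2)}{\alpha\beta}.
\end{equation}
We may assume that $\pi_X(\gamma)>0$ and $e_1<\beta/2$. A moved vertex of $\cY$ then has more than $\beta/2$ moved neighbours. Since $|\cX|\geq\beta$, the smaller colour class $S$ in $\cX$ satisfies
\begin{equation}\label{S}
\pi_X(\gamma)\beta/2\leq|S|\leq|\cX|/2.
\end{equation}
Fix $u\in\cX$ and put $k=\lceil 2|S|/\beta\rceil$. Let $\mathcal B$ be the set of vertices of $\cX$ at distance at most $4k-2$ from $u$. If $\mathcal B\neq\cX$, there are vertices of $\cY$ at distances $1,5,\dots,4k-3$ from $u$, and their neighbourhoods are disjoint subsets of $\mathcal B$. So $|\mathcal B|\geq 2|S|$ in all cases.

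Choose $g\in G$ and $u'\in\mathcal B$ uniformly and independently. The event that $gu\in S$ and $gu'\notin S$ has probability at least $|S|/(2|\cX|)$. On this event, $g$ carries some edge of a fixed shortest path from $u$ to $u'$ to an edge with ends of different colours. Each edge has a uniformly distributed image, so
$$\frac{|S|}{2|\cX|}\leq(4k-2)\frac{e_1+e_2}{\alpha|\cX|}\leq\Big(\frac{8|S|}{\beta}+2\Big)\frac{e_1+e_2}{\alpha|\cX|}.$$
With \eqref{S}, this gives $e_1+e_2\geq\alpha\beta|S|/(16|S|+4\beta)\geq\alpha\beta\,\pi_X(\gamma)/24$, proving \eqref{iso}.

We have $e_1=[XY:L](\pi_X-\pi_{XY})$, and similarly for $e_2$. By \eqref{rh} and the hypotheses,
\begin{align*}
\langle e_1\rangle&=\beta\,\delta(Y)\big(\kappa(XY)-\kappa(X)\big)\leq 2^{-8}\beta,\\
\langle e_2\rangle&=\beta\,\delta(Y)\big(\kappa(XY)-\kappa(Y)\big)\leq(2+2^{-8})\beta.
\end{align*}
Let $\psi$ be the indicator function of the elements acting non-trivially on $\cY$. Since $\psi\leq(1-\pi_X)+\psi\pi_X$, formulas \eqref{rh} and \eqref{iso} give
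$$-\chi(\cO(Y/L))=2g(L)-2+\langle\psi\rangle\leq\delta(L)\kappa(X)+2^{-7}+\frac{49}{\alpha}<\frac1{42}.$$
Thus the Galois closure $\widetilde Y$ of $Y/L$ has genus at most one.

Let $I$ be an inertia group of $\widetilde Y/L$. If $|I|>6$, then $\Gal(\widetilde Y/L)$ is cyclic or dihedral and all subgroups of $I$ are normal in it. So non-identity elements of $I$ fix no sheet of $Y/L$. If $|I|\leq 6$, a sheet fixed by a non-identity element lies in an $I$-orbit of length at most three. That orbit corresponds to a branch point of $\widetilde Y/Y$, and there are at most four such points. Hence $\fix(XY/X)\leq\fix(Y/L)\leq 12$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
For admissible $M$, put
$$M^{(i)}=M\cdot T^{-1}M\cdots T^{-i}M.$$

\begin{lemma}\label{four}
Let $M$ be admissible and $\cH$-invariant, with $\lambda(M)>0$. Then $g(M^{(3)})\geq 2$. If $g(M^{(2)})\leq 1$, then $g(M^{(2)})=1$ and $\cH$ acts on $M$ through a group of order two.
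\end{lemma}

\begin{proof}
By Lemma \ref{lambda},
$$\lambda(M^{(i)})\geq n^i\lambda(M)>(1+n+\dots+n^{i-1})\lambda(M)\geq\lambda(M^{(i-1)}).$$
So the groups $G_i=\Gal(M^{(i)}K_\infty/K_\infty)$ satisfy $1<|G_0|<|G_1|<\cdots$. Each $G_i$ acts faithfully on $M^{(i)}$.

We may assume that $g(M^{(2)})\leq 1$. Lemma \ref{lambda}(e) gives $\kappa(M^{(1)})<\kappa(M^{(2)})\leq 0$, so $G_1$ is a finite group of M\"obius transformations. The kernels of its actions on $M$ and $T^{-1}M$ are normal subgroups of the same index $|G_0|$. They are non-trivial and have trivial intersection, so they are distinct. In a finite M\"obius group, distinct normal subgroups of equal index have index two. Hence $|G_0|=2$.

Now $G_i$ embeds in $(\Z/2)^{i+1}$, and equals this group because the orders increase strictly. The group $(\Z/2)^3$ cannot act faithfully on a curve of genus zero, nor $(\Z/2)^4$ on a curve of genus at most one. The lemma follows.
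\end{proof}

\begin{theorem}\label{gap}
There is an absolute constant $\eps>0$ such that every admissible field $L$ satisfies either $\lambda(L)=0$ or $\lambda(L)\delta(L)>\eps n^{-3}$.
\end{theorem}

\begin{proof}
Put
$$D_0=1,\qquad D_{k+1}=2^{35}(D_k!)^3,\qquad D=6(D_3!)^3,\qquad \eps=2^{-26}D^{-2},$$
and $\eta=2^{10}\eps$. Suppose that $0<\lambda(L)\delta(L)\leq\eps n^{-3}$. The product $\lambda\delta$ is invariant under $T$, so we may assume that
\begin{equation}\label{norm}
2^{-10}n^{-1}<\delta(L)\leq 2^{-10}.
\end{equation}
Let $M$ be the compositum of the finitely many fields $hL$, $h\in\cH$. It is $\cH$-invariant and $\lambda(M)>0$. We show first that $g(M^{(2)})\leq 1$, and then that $g(M^{(3)})\leq 1$, contrary to Lemma \ref{four}.

\smallskip
{\it Step 1.} For $i=0,1,2$, put $L_i=T^{-i}L$. Then $\delta(L_i)\leq 2^{-10}$ and $\lambda(L_i)\leq\eta$, so $\kappa(L_iK_0)-\kappa(K_0)\leq 3$. Let $\alpha_i$ be the degree of $L_iK_0/K_0$, and $\widetilde L_i$ its Galois closure. By Proposition \ref{key}, this extension has at most $3\cdot2^{13}$ branch points, and its non-identity inertia elements fix fewer than $2^{12}$ sheets. By \eqref{rh}, it follows that $\kappa(\widetilde L_i)-\kappa(L_iK_0)\leq 3\cdot 2^{25}/\alpha_i$. So Lemma \ref{lambda}(e) gives
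$$\lambda(\widetilde L_i)\leq\eta+3\cdot2^{25}/\alpha_i.$$
On the other hand, $M_i=K_0\cdot T^{-i}M$ is a subfield of $\widetilde L_i$ generated by at most $\alpha_i$ fields $h(L_iK_0)$, $h\in\cH$. Therefore
$$\lambda(M_i)\leq\alpha_i\eta,\qquad[M_i:K_0]\leq\alpha_i!.$$

Choose $k\in\{0,1,2,3\}$ such that no $\alpha_i$ lies in $(D_k,D_{k+1}]$. Let $Y$ be the compositum of $K_0$ and the $M_i$ with $\alpha_i\leq D_k$. Let $Z$ be the compositum of $Y$ and the $\widetilde L_i$ with $\alpha_i>D_{k+1}$. Then $Z/Y$ is Galois, $\delta(Y)\leq(D_k!)^3$, and
$$\kappa(Z)\leq\lambda(Z)\leq 3D_k\eta+\frac{9\cdot2^{25}}{D_{k+1}}<\frac1{42(D_k!)^3}.$$
By Lemma \ref{kappa}(b), $g(Z)\leq 1$. Since $Y\subset K_0M^{(2)}\subset Z$, also $g(M^{(2)})\leq 1$.

\smallskip
{\it Step 2.} By Lemma \ref{four}, the fields $M^{(2)}$, $E=K_0M^{(2)}$, and $Z$ have genus one, and $M$ is generated by at most two of the fields $hL$. Hence
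\begin{equation}\label{M3}
\lambda(M^{(3)})\leq 2n^3\lambda(M)\leq 4n^3\lambda(L)\leq 4\eps/\delta(L).
\end{equation}
The translations form a subgroup of index at most six in $\Gal(Z/Y)$. It contains $\Gal(Z/E)$, since $Z/E$ is unramified. Its fixed field $E_0$ is thus a subfield of $E$ of genus one with $\delta(E_0)\leq D$. Put $X=T^{-1}E_0$. By \eqref{norm}, $\delta(X)\leq 2^{10}D\,\delta(L)$.

For $h\in\cH$, the field $X\cdot hL$ lies in $K_{-1}M^{(3)}$, so \eqref{M3} gives $\kappa(X\cdot hL)\leq 4\eps/\delta(hL)$. As $\kappa(X)=0$, Proposition \ref{key} shows that $X\cdot hL$ has at most $2^{25}D\eps<1$ branch points over $X$. So all these extensions are unramified. The extension $T^{-1}E/X$ is also unramified, since both fields have genus one. The compositum of $T^{-1}E$ and all the $hL$ therefore has genus one. It contains $M^{(3)}$, which is the required contradiction.
\end{proof}

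We can now prove Theorem \ref{t1}. If some copy $L$ of $U$ has $\lambda(L)=0$, then all the $g_d$ are at most one. Otherwise, consider a component of \eqref{curve} of genus $g$, with function field $LK_d$. Since $g=0$ when $[LK_d:K_d]=1$, we always have
\begin{equation}\label{kg}
n^d\kappa(LK_d)=\frac{2g-2}{[LK_d:K_d]}\leq g.
\end{equation}
By \eqref{sand} and Theorem \ref{gap}, $g+2\geq n^d\lambda(L)>\eps n^{d-3}/m$. \qed

\subsection{Proof of Theorem \ref{t2}}
From now on in this section, $A$ is non-special. Fix an absolute integer $c\geq 10^5$ with $2^{3-c}\leq\eps$. By Theorem \ref{gap},
\begin{equation}\label{gapc}
\lambda(L)\delta(L)\leq n^{-c}\quad\text{implies}\quad\lambda(L)=0.
\end{equation}

\begin{proposition}\label{level}
Let $\lambda(L)=0$ and $\delta(L)\leq n^a$, where $a\in\Z$. Then the orbifold $\cO=\cO(LK_{a+c}/K_{a+c})$ is dominated by an invariant orbifold $\cO'$ whose values divide the least common multiple of the values of $\cO$. In particular, $L\subset F_{a+c}$ and $g(L)=0$.
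\end{proposition}

\begin{proof}
Put $m_j=[LK_j:K_j]$ and $f_j=\fix(LK_j/K_j)$. Since $\kappa(LK_j)-\kappa(K_j)\leq 2n^{-j}$, Proposition \ref{key} applies for $j\geq a+9$. For these $j$, we have $f_j<2^{12}$, and $LK_j/K_j$ has at most $2^{14}$ branch points. If $m_{j+24}\leq f_j$, then $f_{j+24}<f_j$. So there is $j$ with $a+9\leq j\leq a+24\cdot2^{12}\leq a+c$ and $m_{j+24}>f_j$.

Let $M$ be the Galois closure of $LK_j/K_j$. At a branch point of $MK_{j+24}/K_{j+24}$, the local monodromy is a non-identity element of an inertia group of $M/K_j$. It fixes at most $f_j$ sheets of $LK_j/K_j$, so it moves one of the $m_{j+24}$ sheets forming $LK_{j+24}/K_{j+24}$. There are thus at most $2^{14}$ such points. By \eqref{rh} and \eqref{sand}, $\lambda(M)\leq 2^{14}n^{-j-24}$, and therefore
$$\kappa(M^{(3)})\leq 2n^3\lambda(M)\leq 2^{-6}n^{-j}.$$
Since $M^{(3)}/K_j$ is Galois, Lemma \ref{kappa}(b) gives $g(M^{(3)})\leq 1$. By Lemma \ref{four}, $\lambda(M)=0$.

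The Galois closure $N$ of $LK_{a+c}/K_{a+c}$ lies in $MK_{a+c}$, so $\lambda(N^{(i)})=0$ for all $i$. The orbifold of the Galois extension $N^{(i)}/K_{a+c}$ is the least common multiple of $\cO,A^*\cO,\dots,(A^{\circ i})^*\cO$. By \eqref{gal}, it has at most four singular points, and its values divide the least common multiple of those of $\cO$. This increasing sequence of orbifolds therefore stabilizes, and its limit $\cO'$ is invariant.
\end{proof}

\begin{proposition}\label{red}
Let $s\geq\log_2n+4c+31$ be an integer. Let $L$ be admissible, with $x_0\in L$, $x_1\notin L$, and $\lambda(L)\leq 3n^{-s}$. Then $L\subset F_s^0$.
\end{proposition}

\begin{proof}
We first replace the tower $K_j$ by a tower that is preserved by more automorphisms. Let $N_j$ be the compositum of all admissible fields $Y$ with $\lambda(Y)=0$ and $\delta(Y)\leq n^{j+6}$. By \eqref{F} and Proposition \ref{level},
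\begin{equation}\label{N}
F_j\subset N_j\subset F_{j+c+6}.
\end{equation}
So $N_j$ has genus zero, $\lambda(N_j)=0$, and $\delta(N_j)\leq n^{j+c+12}$. Moreover, $N_j\subset N_{j+1}=TN_j$. Write $N_0=\C(w_0)$ and $w_j=T^jw_0$. Then $w_j=B(w_{j+1})$ and $x_j=P(w_j)$ for rational functions $B,P$ independent of $j$, and $A\circ P=P\circ B$.

Elements $\phi\in\Gal(\Omega/K_0)$ preserve $\delta$. If $\lambda(\phi N_j)=0$, then $\phi$ maps each field $Y$ occurring in the definition of $N_i$, $i\leq j$, to another such field. Comparing degrees, we see that
\begin{equation}\label{pres}
\lambda(\phi N_j)=0\quad\text{implies}\quad\phi N_i=N_i\ \text{ for all } i\leq j.
\end{equation}
For $j\geq 1$, let $\cG_j$ be the stabilizer of $N_j$ in $\Gal(\Omega/K_0)$. By \eqref{pres}, each of its elements acts on $w_{j-2},w_{j-1},w_j$ by M\"obius transformations $\tau_0,\tau_1,\tau_2$. They have finite order, since $K_{-1}$ is fixed, and they satisfy the relations of Lemma \ref{rot}. So the finite group $\Gamma_j$ induced by $\cG_j$ on $N_{j-1}$ satisfies
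\begin{equation}\label{upper}
|\Gamma_j|\leq\max(60,2n)<2^5n.
\end{equation}

Now put
$$a=\min\big(\lfloor\log_n\delta(L)\rfloor,\,s\big),\qquad j=\max(1,\,a-2c-15).$$
We claim that the stabilizers of $x_0,x_1,\dots,x_{j-1}$ in $\Gamma_j$ decrease strictly. We may assume that $j=a-2c-15$. Choose $\phi\in\Gal(\Omega/L)$ moving $x_1$. Then
$$\kappa(L\cdot\phi N_j)=\kappa(LN_j)\leq\lambda(L)+\lambda(N_j)=\lambda(L).$$
Applying Lemma \ref{lambda}(e) to $L\subset L\cdot\phi N_j$, we get
$$\lambda(\phi N_j)\leq 2\lambda(L)-\kappa(L)\leq 6n^{-s}+2n^{-a}\leq n^{3-a}.$$
Thus $\lambda(\phi N_j)\delta(\phi N_j)\leq n^{-c}$, and $\phi\in\cG_j$ by \eqref{gapc} and \eqref{pres}. For $i\geq 0$, the automorphism $T^i\phi T^{-i}$ lies in $\cG_{j+i}\subset\cG_j$, fixes $x_i$, and moves $x_{i+1}$. This proves the claim.

By \eqref{N} and \eqref{pres}, the group $\Gal(\Omega/K_{j+c+6})$ is contained in $\cG_j$. It fixes $x_{j-1}$, and by \eqref{F} it acts on $F_{j-1}\subset N_{j-1}$ through a group of order at least $2^{b-c-7}$. With the claim, this gives $|\Gamma_j|\geq 2^{j+b-c-8}$. By \eqref{upper},
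$$a+b\leq\log_2n+3c+28\leq s-c-3.$$
In particular $a<s$, so $\delta(L)<n^{a+1}$ and $\lambda(L)\delta(L)\leq n^{a+3-s}\leq n^{-c}$. Hence $\lambda(L)=0$. Finally, Proposition \ref{level} and \eqref{F} give $L\subset F_{a+1+c}\subset F^0_{a+1+c+b}\subset F_s^0$.
\end{proof}

We prove Theorem \ref{t2} with $C=4c+33$. For part (1), let $LK_d$ be the function field of $E$, and assume that $g(E)\leq n^{d-s}$. By \eqref{kg} and \eqref{sand}, $\lambda(L)\leq n^{-s}+2n^{-d}\leq 3n^{-s}$. So $L\subset F_s^0$ by Proposition \ref{red}, and $LK_d\subset F^0_d$ has genus zero.

For part (2), the proof of Theorem \ref{t1} shows that some copy $L$ of $U$ has $\lambda(L)=0$. It suffices to check that, for a copy $L$ of $U$,
\begin{equation}\label{last}
\lambda(L)=0\quad\text{implies}\quad L\subset F_l^0,\qquad l=\lceil\log_2m\rceil+C.
\end{equation}

Suppose first that $m\geq n$. The largest $k$ with $x_k\in L$ is at most $\log_nm$. Proposition \ref{red} applied to $T^{-k}L$ gives $L\subset F^0_{k+s_0}$, where $s_0=\lceil\log_2n\rceil+4c+31$. The numbers $\log_nm$ and $\log_2n$ are at least one, so their sum exceeds their product $\log_2m$ by at most one. Hence $k+s_0\leq l$.

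If $m<n$, apply Proposition \ref{level} with $a=1$. The monodromy group of $LK_{c+1}/K_{c+1}$ is a finite M\"obius group acting faithfully and transitively on at most $m$ points. Its order is thus at most $\max(60,2m)$. So the values of $\cO'$ are at most $60m$, and $\deg\theta_{\cO'}\leq 120m$. The decreasing sequence $(A^{\circ i})^*\cO'$ therefore stabilizes within $\log_2m+7$ steps, at an orbifold $\preceq\cO_0^A$. Again $L\subset F_l^0$. \qed

\section{Arithmetic of orbits and examples}

\subsection{Proof of Corollary \ref{cor}}
Suppose that the curve \eqref{curve} with $d=d_0$ has finitely many $k$-points, and let $S$ be the set of their first coordinates. If $A^{\circ d}(z)\in U(\P^1(k))$ with $z\in\P^1(k)$ and $d\geq d_0$, then $A^{\circ(d-d_0)}(z)\in S$. Such points $z$ have bounded canonical height, so there are finitely many by the Northcott theorem. Part (1) now follows from Theorem \ref{t1} and the Faltings theorem.

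In part (2), it remains to consider the case where some component, with function field $LK_{d_0}$, has infinitely many $k$-points. Its genus is at most one, so $\lambda(L)\leq 2n^{-d_0}$ by \eqref{sand}, and $\lambda(L)=0$ by \eqref{gapc}. As $A$ is not a generalized Latt\`es map, it is non-special and $F^0_{d_0}=K_{d_0}$. By \eqref{last}, the component is the graph of a rational function $y=V(x)$. Having infinitely many $k$-points, it is defined over $k$. The identity $A^{\circ d_0}=U\circ V$ gives the second alternative. \qed

\subsection{Examples}
We first show that \eqref{main} is sharp. Let $\Lambda$ be the Latt\`es map induced by multiplication by an odd integer $r\geq 3$ on the elliptic curve $w^2=z(z-1)(z-2)$. It has degree $n=r^2$ and critical values $0,1,2,\infty$. Each of these is a non-critical fixed point, and all its other preimages are double. Put
$$A(z)=\Lambda(z-1).$$
Having four critical values, $A$ is not conjugate to $z^{\pm n}$ or $\pm T_n$. If it were a Latt\`es map, the singular points of its orbifold would be $0,1,2,\infty$. This is impossible, since $3$ is a non-critical preimage of $2$. So $A$ is non-special.

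For $e=0,1,2$, the function $(A(z)-e)/(z-e-1)$ is a square in $\C(z)$. Hence so is $A^{\circ 3}(z)/(z-3)$, and
$$K_d(\sqrt{x_0})=K_d(\sqrt{x_3-3}),\qquad d\geq 3.$$
This field has genus less than $n^{d-3}$. For $d=4$ its genus is $(n-1)/2\geq 4$, since $3$ is not a critical value. Thus $\lambda(\C(\sqrt{x_0}))>0$.

Now let $U=A^{\circ k}\circ z^2$, so that $m=2n^k$. The copy $\C(\sqrt{x_k})$ of $U$ has $\lambda>0$ and shows that
$$g_d<n^{d-k-3}=2n^{d-3}/m,\qquad d\geq k+3.$$
Any other copy is $L=\C(y)$ with $A^{\circ k}(y^2)=x_0$ and $y^2\neq x_k$. Take the least $i$ for which $x_i'=A^{\circ(k-i)}(y^2)$ differs from $x_i$. Then $\C(x_i,x_i')\subset LK_i$ is the function field of a non-diagonal component of $\Lambda(u)=\Lambda(u')$. Such a component is the image of the elliptic curve under $p\mapsto(z(p),z(p+t))$, where $t\neq 0$ and $rt=0$. This map is birational because $2t\neq 0$, so the component has genus one. By Proposition \ref{level}, $\lambda(L)=\lambda(LK_i)>0$. All copies of $U$ thus have $\lambda>0$, and $g_d$ is unbounded by the proof of Theorem \ref{t1}.

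Next we consider the threshold $s$ in Theorem \ref{t2}, using polynomials similar to the examples in \cite{zm}. Let $q=2^a$ with $a\geq 2$, and let
$$A(z)=z^2(1+z^q),\qquad n=q+2.$$
This polynomial has $q/2+1\geq 3$ finite critical values, so it is non-special. If $\zeta$ is a primitive $q$th root of unity, then $A^{\circ i}(\zeta z)=\zeta^{2^i}A^{\circ i}(z)$. Hence $A^{\circ a}=U_0(z^q)$ for a polynomial $U_0$. For any non-zero polynomial $Q$, put $U=U_0(zQ(z)^q)$. The curve \eqref{curve} with $d=a$ has a component of genus zero parametrized by
$$x=tQ(t^q),\qquad y=t^q.$$
It is reduced, since $t\mapsto\zeta t$ fixes $y$ and changes the sign of $A^{\circ(a-1)}(x)$. As $\deg U$ can be arbitrarily large, Theorem \ref{t2}(1) fails for every $s\leq a=\log_2(n-2)$.

Finally, let $A$ be any non-special function of degree two, and let $U=A^{\circ k}$. Since $\deg X_A\leq 2^6$ by Lemma \ref{maxorb}, the function $U$ is a left factor of $A^{\circ l}\circ X_A$ only if $l\geq\log_2m-6$. So Theorem \ref{t2}(2) is also sharp up to the value of $C$.

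\end{document}
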